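\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{algorithm}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pin}{\mathcal{I}_{in}}
\newcommand{\pot}{\mathcal{I}_{out}}
\newcommand{\kin}{k_{in}}
\newcommand{\kot}{k_{out}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\alg}{\mathsf{alg}}
\newcommand{\waste}{\mathsf{waste}}

\title{Stochastic Probing by Two Greedy Scans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the approximation theorems of Gupta and Nagarajan for stochastic probing. Their weighted guarantee for intersections of $\kin$ inner and $\kot$ outer matroids is $\frac{1}{4(\kin+\kot)}$. We obtain it with no linear program, no contention resolution scheme and no matroid exchange argument. Each element keeps a sampling probability, which it lowers when one of two greedy scans blocks it and raises otherwise. The proof works for arbitrary $\kin$- and $\kot$-systems, where the earlier guarantee was $\Omega(1/(\kin+\kot)^2)$. Two of its ingredients also give, in a few lines each, the tight bound for unweighted probing and the general rounding theorem, the latter without its monotonicity hypothesis.
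\end{abstract}

\section{Introduction}

In the \emph{stochastic probing} problem of Gupta and Nagarajan~\cite{GN13}, each element $e$ of a universe $V$ has a weight $w_e\ge 0$ and is \emph{active} with a known probability $p_e$, independently of the others. A policy finds out whether an element is active by \emph{probing} it, and has to keep every active element that it probes. Two downwards-closed families limit the policy. The set $Q$ of probed elements must lie in the \emph{outer} family $\pot$, and the set $S$ of kept elements must lie in the \emph{inner} family $\pin$. We seek a polynomial-time policy whose expected weight is close to $\opt$, the expected weight of the best adaptive policy.

\subsection{Our Results}

We reprove the main results of~\cite{GN13}, which are Theorems 1.1, 1.2 and 3.4 there. The first concerns the \emph{greedy policy}. This policy goes through $V$ in non-increasing order of $p_e$ and makes every probe that both constraints allow.

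\begin{theorem}[Unweighted Probing]\label{thm:unwt}
If all weights are one, $\pin$ is a $\kin$-system and $\pot$ is a $\kot$-system, then the greedy policy has expected value at least $\opt/(\kin+\kot)$. This ratio is tight.
\end{theorem}

With weights, the two constraints call for different orders. An element uses up the inner constraint only when it is kept, so there the right priority is $w_e$. It uses up the outer constraint whenever it is probed, so there the right priority is $p_ew_e$. We let each constraint scan a random sample in its own order, and keep what both scans accept. A simple feedback rule finds the sampling probabilities.

\begin{theorem}[Weighted Probing]\label{thm:wt}
If $\pin$ is a $\kin$-system and $\pot$ is a $\kot$-system, both given by membership oracles, then there is a randomized polynomial-time policy of expected weight at least $\opt/(4(\kin+\kot))$.
\end{theorem}

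This contains both parts of~\cite[Theorem 1.2]{GN13}. It matches the explicit constant obtained there for matroid intersections, and improves the ratio for general systems from quadratic to linear in $\kin+\kot$. The third result turns contention resolution (CR) schemes for arbitrary constraints into a probing policy. It needs some definitions and appears as Theorem~\ref{thm:cr}.

We do not revisit the reduction from auctions or the extension to deadlines, which~\cite{GN13} builds on top of these theorems.

\subsection{Other Related Work}

\textbf{Earlier proofs.} The weighted bound in~\cite{GN13} takes three steps. First, an LP with exponentially many constraints is solved; for $k$-systems this is done only approximately, which costs the extra factor. Second, CR-schemes are imported from Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ14}, whose general construction uses LP duality, the ellipsoid method and sampling. Third, the two schemes are composed, using monotonicity of the inner one.

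For matroid intersections, Adamczyk, Sviridenko and Ward~\cite{ASW16} obtain the better ratio $1/(\kin+\kot)$, which we do not recover. They solve the LP, decompose its solution into independent sets, update these by exchange maps, and apply optional stopping. Adamczyk and W{\l}odarczyk~\cite{AW18} use similar tools to build random-order schemes that combine without monotonicity. Feldman, Svensson and Zenklusen~\cite{FSZ16} round the LP with online CR-schemes. Our proof of Theorem~\ref{thm:wt} replaces both the LP and its rounding by the textbook analysis of greedy and one telescoping sum. For general $k$-systems, the quadratic bound is still the one quoted in~\cite{AGNZ}, and we know of no earlier improvement.

\medskip\noindent
\textbf{Sources of the ideas.} Lemma~\ref{lem:greedy} is the classical analysis of greedy~\cite{J76,KH78,FNW78}. Inequality~\eqref{eq:unwt} is the one certified by the dual solution in~\cite[Lemma 2.3]{GN13}; we derive it directly, with no dual variables or spans. Simulating a probe by a private coin is a known device. It appears in~\cite[Section 5]{GN13}, and Adamczyk~\cite{A15} uses it with the FKG inequality to combine two \emph{monotone} CR-schemes, getting the factor $c_{out}c_{in}$. That result is the closest precedent for our proof of Theorem~\ref{thm:cr}.

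Our feedback rule is Zinkevich's online gradient method~\cite{Z03} on an interval, and Lemma~\ref{lem:walk} is his analysis. No-regret learning with payoff $+1$ for success and $-1$ for failure was used for wireless capacity by Dinitz~\cite{D10} and by \'Asgeirsson and Mitra~\cite{AM11}. Charging the blocked part of the optimum to a greedy solution is familiar from the price of anarchy of greedy auctions~\cite{LB10}. What we add is the use of this learning rule on two differently ordered scans. Every ingredient is proved below.

\subsection{Preliminaries}

Let $n=|V|$ and $K=\kin+\kot$. For a vector $u$ we write $u(X)=\sum_{e\in X}u_e$. For $z\in[0,1]^V$, the notation $R\sim z$ means that $R$ contains each $e$ independently with probability $z_e$.

\medskip\noindent
\textbf{Policies.} A policy decides to probe $e$ before it sees whether $e$ is active. So every policy has
\begin{equation}\label{eq:commit}
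\Pr[e\in S]=p_e\cdot\Pr[e\in Q].
\end{equation}
Let $y^*_e$ be the probability that a fixed optimal policy probes $e$, and $x^*_e=p_ey^*_e$ the probability that it keeps $e$. Then $\opt=\sum_e w_ex^*_e$. Moreover $x^*\in\mathrm{conv}(\pin)$ and $y^*\in\mathrm{conv}(\pot)$, where sets are identified with their indicator vectors.

\medskip\noindent
\textbf{Packing Constraints.} The members of a downwards-closed family $\I\subseteq 2^V$ are called \emph{independent}. For an integer $k\ge1$, the family is a \emph{$k$-system} if $|T|\le k|G|$ whenever $T$ is an independent subset and $G$ a maximal independent subset of the same set $U\subseteq V$. Intersections of $k$ matroids are the standard example~\cite{KH78}.

\medskip\noindent
\textbf{Scans.} An \emph{$\I$-scan} of a set $R\subseteq V$ starts from $G=\emptyset$ and visits \emph{all} of $V$ in a given order. It calls $e$ \emph{blocked} if $G\cup\{e\}\notin\I$ when $e$ is visited. It adds $e$ to $G$ if $e$ lies in $R$ and is not blocked. So the output is $G=R\setminus B$, where $B\subseteq V$ is the set of blocked elements. Note that whether $e$ is blocked depends only on $R\setminus\{e\}$.

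\begin{lemma}\label{lem:greedy}
Let $\I$ be a $k$-system, let $z\in\mathrm{conv}(\I)$ and let $u\in\mathbb{R}_{\ge0}^V$. An $\I$-scan in non-increasing order of $u$ satisfies
\[
\sum_{e\in G\cup B}u_ez_e\;\le\;k\cdot u(G).
\]
\end{lemma}
\begin{proof}
For $\theta\ge0$ let $U=\{e\in G\cup B: u_e>\theta\}$. An element of $B\cap U$ is blocked by the elements of $G$ that precede it, and these lie in $U$. So $G\cap U$ is a maximal independent subset of $U$, which gives $z(U)\le k\,|G\cap U|$. Integrate over $\theta$.
\end{proof}

\subsection{Outline}

Section~\ref{sec:unwt} proves Theorem~\ref{thm:unwt}. Section~\ref{sec:wt} begins with a lemma on simulated probes, and then proves Theorem~\ref{thm:cr} and Theorem~\ref{thm:wt}. Neither of these two proofs uses the other.

\section{Unweighted Stochastic Probing}\label{sec:unwt}

\begin{proof}[Proof of Theorem~\ref{thm:unwt}]
Fix a run of the greedy policy, and let $A$ be the set of elements that the inner constraint forbids when their turn comes. The run is an $\pin$-scan of $S$ with output $S$ and blocked set $A$. It is also an $\pot$-scan of $V\setminus A$, in non-increasing order of $p$, with output $Q$. Apply Lemma~\ref{lem:greedy} to the first scan with $u\equiv1$ and to the second with $u=p$:
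\begin{equation}\label{eq:unwt}
\opt\;=\;\sum_{e\in A}x^*_e+\sum_{e\in V\setminus A}p_ey^*_e\;\le\;\kin\,|S|+\kot\,p(Q).
\end{equation}
By~\eqref{eq:commit} we have $\E[p(Q)]=\E|S|$, so taking expectations gives $\opt\le K\cdot\E|S|$.

For tightness, let $V=\{0,1,\dots,K\}$ and $p\equiv1$. For $j=1,\dots,K$, take the partition matroid of all sets that do not contain $\{0,j\}$. Use $\kin$ of these as inner constraints and the rest as outer constraints. If greedy starts with element $0$ it gets value $1$, while $\opt=K$.
\end{proof}

\section{Weighted Stochastic Probing}\label{sec:wt}

Suppose we sample a set $I$ and cut it down to some $P\in\pot$. The next lemma lets the inner scan proceed as though nothing had been cut, so the two constraints can be analyzed separately.

\begin{lemma}\label{lem:sim}
Fix sets $P\subseteq I\subseteq V$ with $P\in\pot$, and an order on $V$. Let $J\sim p$, and let $G$ be the output of the $\pin$-scan of $I\cap J$ in this order. There is a feasible polynomial-time policy whose kept set is distributed as $P\cap G$.
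\end{lemma}
\begin{proof}
Run the scan, and determine whether $e\in J$ only on reaching an unblocked $e\in I$. If $e\in P$, do so by probing $e$. Otherwise toss a private coin of bias $p_e$. All probes lie in $P\in\pot$, and the successful ones form the set $P\cap G\subseteq G\in\pin$.
\end{proof}

Such a policy fixes its candidates and their order in advance. Unlike the rounding in~\cite{GN13}, it may skip a feasible probe because of a private coin.

\subsection{Contention-Resolution Schemes}

In this subsection the two families are arbitrary. As in~\cite{GN13}, they come with relaxations $\cP(\I)$, where $\mathrm{conv}(\I)\subseteq\cP(\I)\subseteq[0,1]^V$, for which we can solve
\begin{equation}\tag{LP}\label{eq:lp}
\max\Big\{\sum_e w_ex_e\;:\;x\in\cP(\pin),\ \ y\in\cP(\pot),\ \ x_e=p_ey_e\ \ \forall e\in V\Big\}.
\end{equation}
Since $(x^*,y^*)$ is feasible, the value of~\eqref{eq:lp} is at least $\opt$.

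\begin{definition}[\cite{CVZ14,GN13}]
A \emph{$(b,c)$ CR-scheme} for $\cP(\I)$ provides, for each $z\in\cP(\I)$, a randomized polynomial-time map $\pi$ that sends every set to an independent subset of it. For $R\sim bz$, it must satisfy $\Pr[e\in\pi(R)\mid e\in R]\ge c$ whenever $bz_e>0$. The scheme is \emph{ordered} if $\pi(R)$ is the output of an $\I$-scan of $R$, in an order drawn independently of $R$.
\end{definition}

\begin{theorem}\label{thm:cr}
Given a $(b,c_{out})$ CR-scheme for $\cP(\pot)$ and an ordered $(b,c_{in})$ CR-scheme for $\cP(\pin)$, any solution $(x,y)$ of~\eqref{eq:lp} yields a policy that keeps each $e$ with probability at least $b(c_{out}+c_{in}-1)\,x_e$. Hence weighted probing has a $b(c_{out}+c_{in}-1)$-approximation algorithm.
\end{theorem}

This is~\cite[Theorem 3.4]{GN13} without the assumption that the inner scheme is monotone.

\begin{proof}
Draw $I\sim by$, and apply Lemma~\ref{lem:sim} with $P=\pi_{out}(I)$ and the order of the inner scheme. The policy keeps $\pi_{out}(I)\cap\pi_{in}(I\cap J)$. Condition on $e\in I\cap J$, an event of probability $bx_e$. The outer scheme drops $e$ with probability at most $1-c_{out}$, because $J$ is independent of $(I,\pi_{out})$. The inner scheme drops $e$ with probability at most $1-c_{in}$, because $I\cap J\sim bx$. A union bound finishes the proof.
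\end{proof}

\subsection{How to Avoid the LP}

We now prove Theorem~\ref{thm:wt}. Let $v_e=p_ew_e$ be the expected gain from probing $e$, so that $\opt=\sum_e v_ey^*_e$. Delete every $e$ with $\{e\}\notin\pin\cap\pot$, since no policy can probe it. Probing a single element is now a feasible policy, so $v(V)\le n\cdot\opt$.

\medskip\noindent
\textbf{The Algorithm.} Algorithm~\ref{alg:main} rehearses the two scans on simulated outcomes, and then plays one randomly chosen round for real. Only its last line makes probes. It uses $O(K^4n^3)$ oracle calls, and we may assume $K\le 2n$ because every downwards-closed family is an $n$-system.

\begin{algorithm}[ht]
\caption{Weighted Probing by Two Scans}\label{alg:main}
\begin{algorithmic}[1]
\STATE Set $N\gets4K^2n$ and $y\gets\mathbf{0}$. Break ties in $v$ and in $w$ by a fixed rule.
\FOR{rounds $t=1,\dots,N^2$}
\STATE Draw $I\sim y$ and $J\sim p$ independently, using fresh private coins.
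\STATE Let $P=I\setminus B_{out}$ be the output of the $\pot$-scan of $I$, by non-increasing $v$.
\STATE Let $G=(I\cap J)\setminus B_{in}$ be the output of the $\pin$-scan of $I\cap J$, by non-increasing $w$.
\STATE Let $B=B_{in}\cup B_{out}$. Set $h_e\gets-1$ for $e\in B$, and $h_e\gets+1$ for $e\in V\setminus B$.
\STATE For every $e\in V$, replace $y_e$ by the point of $[0,1]$ nearest to $y_e+h_e/N$.
\ENDFOR
\STATE Pick a round $\tau$ uniformly at random. Run the policy of Lemma~\ref{lem:sim} on the sets $I$ and $P$ of that round, by non-increasing $w$.
\end{algorithmic}
\end{algorithm}

\medskip\noindent
\textbf{The Analysis.} From here on, all sets and the signs $h_e$ are those of round $\tau$, and $y$ is the vector at the start of that round. Expectations include the choice of $\tau$. Recall that whether a scan blocks $e$ depends only on the other elements. Therefore:
\begin{itemize}
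\item[$(\ast)$] Given $y$, the events $e\in I$ and $e\in J$ have probabilities $y_e$ and $p_e$. These two events and the pair $(\mathbf{1}[e\in B_{in}],\mathbf{1}[e\in B_{out}])$ are mutually independent.
\end{itemize}
Since $J$ is independent of $(I,P)$, Lemma~\ref{lem:sim} shows that the kept set is distributed as $P\cap G=(I\cap J)\setminus B$. By $(\ast)$, its expected weight is
\[
\alg=\E[v(I\setminus B)].
\]
Let $\waste=\E[v(I\cap B)]$ be the value of the rest of the sample. The first lemma bounds the part of the optimum that is blocked.

\begin{lemma}\label{lem:block}
$\E\big[\sum_{e\in B}v_ey^*_e\big]\le K\cdot\alg+(K-1)\cdot\waste$.
\end{lemma}
\begin{proof}
Since $v_ey^*_e=w_ex^*_e$, Lemma~\ref{lem:greedy} applied to the two scans gives
\[
\sum_{e\in B}v_ey^*_e\;\le\;\sum_{e\in B_{in}}w_ex^*_e+\sum_{e\in B_{out}}v_ey^*_e\;\le\;\kin\,w(G)+\kot\,v(P).
\]
By $(\ast)$, the right side has the same expectation as $\kin\,v(I\setminus B_{in})+\kot\,v(I\setminus B_{out})$. This sum counts each element of $I\setminus B$ exactly $K$ times, and each element of $I\cap B$ at most $\max\{\kin,\kot\}\le K-1$ times.
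\end{proof}

The second lemma says that the feedback rule does almost as well as any fixed sampling probability.

\begin{lemma}\label{lem:walk}
For every $e\in V$ and every constant $z\in[0,1]$, we have $\E[h_ey_e]\ge z\,\E[h_e]-1/N$.
\end{lemma}
\begin{proof}
Let $y^t$ and $h^t$ be the values of $y_e$ and $h_e$ used in round $t$. Moving to the nearest point of $[0,1]$ cannot increase the distance to $z$, so
\[
(y^{t+1}-z)^2-(y^t-z)^2\;\le\;\frac2N\,h^t(y^t-z)+\frac1{N^2}.
\]
Sum over the $N^2$ rounds. The left side telescopes to at least $-1$, so $\sum_t h^t(y^t-z)\ge-N$. Divide by $N^2$ and take expectations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wt}]
Apply Lemma~\ref{lem:walk} with $z=y^*_e/(2K-2)$, multiply by $v_e$, and sum over $e$. Using $(\ast)$ for the equality and Lemma~\ref{lem:block} for the last step,
\begin{align*}
\alg-\waste\;=\;\sum_e v_e\,\E[h_ey_e]
&\;\ge\;\frac{\opt-2\,\E\big[\sum_{e\in B}v_ey^*_e\big]}{2K-2}-\frac{v(V)}{N}\\
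&\;\ge\;\frac{\opt-2K\cdot\alg}{2K-2}-\waste-\frac{\opt}{4K^2}.
\end{align*}
The waste cancels. Multiplying by $2K-2$ and rearranging,
\[
(4K-2)\cdot\alg\;\ge\;\Big(1-\frac{2K-2}{4K^2}\Big)\opt\;\ge\;\Big(1-\frac1{2K}\Big)\opt\;=\;(4K-2)\cdot\frac{\opt}{4K}.\qedhere
\]
\end{proof}

\noindent
\textbf{Remark:} Lemma~\ref{lem:greedy} needs only that $z\ge0$ and that $z(U)$ is at most the size of a largest independent subset of $U$, for every $U$. So $(x^*,y^*)$ may be replaced throughout by an optimal solution of~\eqref{eq:lp} with these rank constraints. Theorems~\ref{thm:unwt} and~\ref{thm:wt} thus hold relative to the LP value, as the guarantees of~\cite{GN13} do, although neither algorithm solves the LP.

\end{document}
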